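\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\newtheorem{fcorollary}[ftheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fdefinition}[ftheorem]{Definition}
\theoremstyle{remark}
\newtheorem{fexample}[ftheorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vdim}{vdim}
\newcommand{\OO}{\mathbb O}
\newcommand{\cl}{\overline{\mathbb O}_\pi}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ee}{\mathbf e}
\newcommand{\ve}{\varepsilon}

\title{Normality of symplectic nilpotent orbit closures\\ in characteristic two}
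\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=Sp(2n)$ be the symplectic group over an algebraically closed field of characteristic two. We determine which nilpotent orbits in its Lie algebra have normal closure. The proof rests on Kato's inseparable map from the exotic nilpotent cone. As a consequence, the Kraft--Procesi criterion survives for the largest orbit of each Jordan type, but in general normality is not detected in codimension two.
\end{abstract}

\section*{Introduction}
Let $\Bbbk$ be an algebraically closed field of characteristic two. Let $V$ be a symplectic space of dimension $2n$ over $\Bbbk$. We put $G:=Sp(V)$, and we write $\mathcal N$ for the nilpotent cone of $\mathfrak g:=\mathfrak{sp}(V)$. The $G$-orbits in $\mathcal N$ were classified by Hesselink \cite{He}, and their closure order is due to Spaltenstein \cite{Sp}.

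Over $\mathbb C$, Kraft and Procesi \cite{KP1,KP2} proved that all nilpotent orbit closures of type $A$ are normal, and that a symplectic one is normal as soon as it is normal in codimension two. The outcome is that a symplectic orbit closure is non-normal exactly when its Jordan type has two adjacent parts which are distinct and odd.

Donkin \cite{Do} carried the result in type $A$ over to all characteristics. Partial extensions of the symplectic result to odd characteristic are due to Goldstein and to Xiao and Shu (see \cite{XS}). In characteristic two a Jordan type may contain several orbits. Here Kato \cite{Ka} proved that $\mathcal N$ itself is normal, but we know of no criterion for the other closures.

The central observation of \cite{Ka} is that $\mathcal N$ is the image of the exotic nilpotent cone $\mathfrak N\subset V\oplus\wedge^2V$ under an inseparable bijection. It is used there to compare Springer correspondences. The aim of this paper is to solve the normality problem for $\mathfrak g$ by means of the same map.

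The orbits $\OO_\pi\subset\mathcal N$ are indexed by the bi-partitions $(\mu;\nu)$ of $n$ (see \S\ref{NT}). We write these as sequences
$$\pi=(\pi_1,\pi_2,\pi_3,\ldots):=(\mu_1,\nu_1,\mu_2,\nu_2,\ldots).$$

\begin{fdefinition}
An index $j\ge1$ is an \emph{ascent} of $\pi$ if $\pi_j<\pi_{j+1}$. It is \emph{steep} if $\pi_j+2\le\pi_{j+1}$. We put $\pi_0:=\infty$. An ascent $j\ge2$ is \emph{bad} if both of the following hold:
\begin{enumerate}
\item $\pi_{j-2}>\pi_j$;
\item $j$ is steep, or $j-2$ is an ascent.
\end{enumerate}
\end{fdefinition}

\begin{ftheorem}\label{main}
The variety $\cl$ is normal if and only if $\pi$ has no bad ascent.
\end{ftheorem}

\begin{fexample}[The case $n=4$]
All closures are normal for $n\le3$. For $n=4$, exactly two of the twenty closures are not. We list the orbits of three Jordan types, together with the answer over $\mathbb C$ for that Jordan type.
\begin{center}
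\begin{tabular}{c|c|c|c}
Jordan type & $\pi$ & normal over $\Bbbk$ & normal over $\mathbb C$\\\hline
$(4,4)$ & $(2,2)$, $(1,3)$, $(0,4)$ & yes & yes\\
$(4,2,2)$ & $(2,1,1)$ & yes & yes\\
$(4,2,2)$ & $(2,0,2)$ & no & yes\\
$(3,3,1,1)$ & $(1,2,0,1)$ & no & no\\
$(3,3,1,1)$ & $(0,3,0,1)$ & yes & no\\\hline
\end{tabular}
\end{center}
\end{fexample}

\begin{fcorollary}\label{cor}
{\bf 1)} The closure of the largest orbit of a given Jordan type is normal if and only if the complex orbit closure of that Jordan type is normal.\\
{\bf 2)} For each $n\ge4$, some $\cl$ is normal along all orbits of codimension at most two without being normal.
\end{fcorollary}

We call $\pi$ \emph{tame} if each steep ascent $j$ is odd and satisfies $\pi_j=\pi_1$. The ``if'' part of Theorem \ref{main} combines the next two results.

\begin{ftheorem}\label{ext}
Let $\pi$ be tame. Every regular function on the union of the orbits of codimension at most two in $\cl$ extends to $\cl$.
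\end{ftheorem}

\begin{ftheorem}\label{two}
Let $\pi$ be arbitrary. Let $\xi$ be a bi-partition obtained from $\pi$ by replacing $(\pi_i,\pi_{i+1})$ with $(\pi_i-1,\pi_{i+1}+1)$. If $i-1$ and $i+1$ are not both ascents of $\pi$, then $\cl$ is normal along $\OO_\xi$.
\end{ftheorem}

The paper is arranged as follows.

In \S1 we recall Kato's map. In \S\S2--4 we prove Theorem \ref{ext}. The plan of presenting $\cl$ as a quotient of a complete intersection is that of Kraft and Procesi, and the use of good filtrations is Donkin's. In \S5 we replace $\cl$ by a space of symmetric matrices of Laurent series. This is in the spirit of Lusztig's lattice model \cite{Lu}, and it yields a substitute for the row and column removal of \cite{KP2}. Theorem \ref{two} is proved in \S6, and the non-normal closures are treated in \S7. Kato's map enters in three ways:
\begin{itemize}
\item it turns the symmetric forms in the Kraft--Procesi construction into symplectic forms with a vector, for which dimensions can be counted;
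\item it turns principal minors into squares of Pfaffians, whose orders determine the orbit;
\item the coordinates on its source supply the functions missing from a non-normal closure.
\end{itemize}

We stress that only the adjoint representation of $Sp(2n)$ is considered. In characteristic two, the coadjoint representation and the orthogonal Lie algebras pose separate problems.

\section{Preliminaries}
\subsection{Convention}
For a sequence $c$, we put $c_{\le j}:=c_1+\cdots+c_j$. For bi-partitions, $\xi\le\pi$ means that $\xi_{\le j}\le\pi_{\le j}$ for all $j$. Since $\pi_j\ge\pi_{j+2}$, two ascents are never adjacent.

If a group $H$ acts on a constructible set $X$, we put $\vdim X:=\dim X-\dim H$. For column vectors $a,b$, we put $a\wedge b:=ab^T+ba^T$. We set $\oo:=\Bbbk[[t]]$ and $K:=\Bbbk((t))$.

By a \emph{cylinder} we mean a scheme $Y_0\times\mathbb A^\infty$, where $Y_0$ is reduced and of finite type. It is irreducible, or normal at a point, exactly when $Y_0$ is. In particular, a product of non-empty cylinders is irreducible (resp.\ normal) exactly when its factors are.

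\subsection{Notation and Terminology}\label{NT}
The Lie algebra $\mathfrak g$ consists of the self-adjoint endomorphisms of $V$. The exotic nilpotent cone $\mathfrak N$ consists of the pairs $(v,\omega)\in V\times\End V$ such that $\omega$ is nilpotent and $\langle\omega\,\cdot,\cdot\rangle$ is alternating. Kato's map is
$$\mathsf m:\mathfrak N\longrightarrow\mathcal N,\qquad(v,\omega)\mapsto\omega+\langle v,\cdot\rangle v.$$

\begin{theorem}[Kato \cite{Ka}, Hesselink \cite{He}, Spaltenstein \cite{Sp}; see \cite{AHS} \S\S2--3]\label{known}
The map $\mathsf m$ is a $G$-equivariant bijective morphism. The orbits $\mathcal O_\pi\subset\mathfrak N$ and $\OO_\pi:=\mathsf m(\mathcal O_\pi)$ are indexed by the bi-partitions $\pi=(\mu;\nu)$ of $n$. With $\lambda:=\mu+\nu$, the following hold:
\begin{enumerate}
\item We have $(v,\omega)\in\mathcal O_\pi$ if and only if $\omega$ has a Jordan basis $\{\omega^ae_i,\omega^af_i\}_{0\le a<\lambda_i}$ such that $v=\sum_i\omega^{\nu_i}e_i$, and the only non-zero pairings are $\langle\omega^ae_i,\omega^{\lambda_i-1-a}f_i\rangle=1$;
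\item We have $\OO_\xi\subset\cl$ if and only if $\xi\le\pi$;
\item We have $\dim\mathcal O_\pi=\dim\OO_\pi=2n^2-2\sum_{j\ge1}(n-\pi_{\le j})$;
\item The Jordan type $\Phi(\pi)$ of $\OO_\pi$ satisfies $\Phi(\pi)_{\le j}=2\pi_{\le j}+\max(0,\pi_{j+1}-\pi_j)$.
\end{enumerate}
\end{theorem}

Let $(v,\omega)\in\mathcal O_\pi$. By 1), the vector $v$ lies in the space
$$W_\pi(\omega):=\sum_i\omega^{\nu_i}\ker\omega^{\lambda_i},$$
which has dimension $2|\mu|$. Writing $\End(V,\omega)$ for the commutant of $\omega$, we can restate 3) as
\begin{equation}\label{dimO}
\vdim\mathcal O_\pi=2|\mu|-\tfrac12\dim\End(V,\omega)-\tfrac12\dim V.
\end{equation}
Put $x:=\mathsf m(v,\omega)$. Since $\langle\omega^av,v\rangle=0$, we have $x^av=\omega^av$ and $\langle x^{2a+1}u,u\rangle=\langle\omega^av,u\rangle^2$. Hence
\begin{equation}\label{alt}
\langle x^i\cdot,\cdot\rangle\text{ is alternating}\iff i\text{ is even or }i>2\pi_1.
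\end{equation}

\section{An auxiliary scheme attached to a tame orbit}
In \S\S2--4, we fix a tame $\pi$. Let $N_i$ be the rank of $x^i$ for $x\in\OO_\pi$, and let $r$ be minimal with $N_r=0$. We have $r\ge2\pi_1$. We call $i\in[0,r]$ \emph{orthogonal} if $i$ is odd and $i<2\pi_1$, and \emph{symplectic} otherwise.

For $x\in\OO_\pi$, the space $x^iV$ carries the non-degenerate symmetric form
\begin{equation}\label{forms}
(x^iu,x^iu')\mapsto\langle x^iu,u'\rangle.
\end{equation}
By (\ref{alt}), this form is alternating when $i$ is symplectic.

\begin{definition}
Let $V_0=V,V_1,\ldots,V_r$ be vector spaces with $\dim V_i=N_i$. For symplectic $i$, we fix a symplectic form $b_i$ on $V_i$ (the given one if $i=0$) and put $\mathcal B_i:=\{b_i\}$, $H_i:=Sp(V_i)$. For orthogonal $i$, we let $\mathcal B_i$ be the variety of \emph{all} non-degenerate symmetric forms $b_i$ on $V_i$ and put $H_i:=GL(V_i)$. Let
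$$Z\subset\prod_{i=1}^r\bigl(\mathcal B_i\times\Hom(V_i,V_{i-1})\bigr)$$
be the subscheme of tuples $(b_i,A_i)$ defined by
$$(E_i):\qquad b_{i-1}(A_i\,\cdot,A_i\,\cdot)=b_{i+1}(A_{i+1}^*\cdot,A_{i+1}^*\cdot)\qquad(0<i<r),$$
where $*$ denotes the adjoint. We regard $(E_i)$ as an equation in the space of symmetric forms on $V_i$ if $i-1$ is orthogonal, and in the space of alternating forms otherwise.
\end{definition}

Both sides of $(E_i)$ lie in the indicated space, and $(E_i)$ says that $A_i^*A_i=A_{i+1}A_{i+1}^*$. The \emph{expected dimension} of $Z$ is the number of variables minus the number of equations. We put $H:=H_1\times\cdots\times H_r$. The group $G\times H$ acts on $Z$, and we have an $H$-invariant map
$$q:Z\longrightarrow\mathfrak g,\qquad(b_i,A_i)\mapsto A_1A_1^*.$$

\begin{lemma}\label{open}
The image of $q$ lies in $\cl$ and contains $\OO_\pi$. The open subscheme $q^{-1}(\OO_\pi)$ is smooth of the expected dimension, and this dimension equals $\dim\OO_\pi+\dim H$.
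\end{lemma}

\begin{proof}
Let $x=q(b_i,A_i)$. Then $x^i=A_1\cdots A_iA_i^*\cdots A_1^*$. Thus $x^i$ has rank at most $N_i$, and $\langle x^{2\pi_1+1}\cdot,\cdot\rangle$ is alternating. So $x\in\OO_\xi$ with $\Phi(\xi)\le\Phi(\pi)$ and $\xi_1\le\pi_1$. Theorem \ref{known} 4) gives $\xi_{\le j}\le\pi_{\le j}$ unless $j$ is a steep ascent of $\pi$. If $j$ is steep, then $j-1$ is not, and $\xi_j\le\xi_1\le\pi_1=\pi_j$ by tameness. Hence $\xi\le\pi$.

For $x\in\OO_\pi$, the spaces $x^iV$ with the forms (\ref{forms}) and their inclusions give a point of $q^{-1}(x)$. Conversely, at any point of $q^{-1}(x)$, the map $A_1\cdots A_i$ is an isometry of $V_i$ onto $x^iV$. So $q^{-1}(x)$ is a free $H$-orbit on which all $A_i$ are injective.

Where $A_i$ is injective, the left hand side of $(E_i)$ is a submersion in the variables $(b_{i-1},A_i)$. These variables occur neither in its right hand side nor in $(E_j)$ for $j>i$. This proves the remaining assertions.
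\end{proof}

\section{Dimension estimates via the exotic nilpotent cone}
We denote the adjoint of a map between symplectic spaces by $\dagger$.

\begin{lemma}\label{edge}
Let $U,U'$ be symplectic spaces, and put $d:=\dim U-\dim U'\in\mathbb Z$. Let $\mathcal O_\xi$ and $\mathcal O_{\xi'}$ be exotic orbits for $U$ and $U'$. The $Sp(U)\times Sp(U')$-stable set
$$E:=\{(A,v')\in\Hom(U',U)\times U';\ (v',A^\dagger A)\in\mathcal O_{\xi'},\ (Av',AA^\dagger)\in\mathcal O_\xi\}$$
satisfies $\vdim E\le\frac12(\vdim\mathcal O_\xi+\vdim\mathcal O_{\xi'})-\frac14(d^2+d)$.
\end{lemma}

\begin{proof}
Put $\omega:=AA^\dagger$ and $\omega':=A^\dagger A$. The operator $X:=(A,A^\dagger)$ makes $M:=U\oplus U'$ a self-dual nilpotent $\mathbb Z/2$-graded $\Bbbk[X]$-module. It is a direct sum of cyclic graded modules $M_\alpha$, which we call strings. There are finitely many possibilities for $M$ up to isomorphism, and we fix one. Let $a$ (resp.\ $a'$) be the number of strings of odd length with both ends in $U$ (resp.\ $U'$). Then $a-a'=d$.

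Consider the bilinear forms on $M$ for which $U\perp U'$ and $X$ is self-adjoint. They form a space of dimension $\dim\End M$. On a string of length $\ell$, the analogous space has dimension $\lceil\ell/2\rceil$ and contains no non-zero alternating form. So the alternating ones on $M$ form a space of dimension
$$\tfrac12\dim\End M-\tfrac14(\dim M+a+a').$$
The maps $A$ of type $M$, modulo $Sp(U)\times Sp(U')$, form the same groupoid as the non-degenerate such forms modulo $\mathrm{Aut}\,M$. Hence the set of these $A$ has
\begin{equation}\label{e1}
\vdim=-\tfrac12\dim\End M-\tfrac14(\dim U+\dim U'+a+a').
\end{equation}
By \cite{KP1} Proposition 5.3, we have
\begin{equation}\label{e2}
2\dim\End M\ge\dim\End(U,\omega)+\dim\End(U',\omega')+d^2.
\end{equation}
(The dimensions of the spaces of homomorphisms between strings do not depend on the field.)

For fixed $A$, the vector $v'$ lies in $L:=W_{\xi'}(\omega')\cap A^{-1}W_\xi(\omega)$. Each of the three spaces $L$, $W_\xi(\omega)$, $W_{\xi'}(\omega')$ is the sum of its intersections with the strings. Let $l_\alpha,w_\alpha,w'_\alpha$ be the dimensions of these intersections. Then $l_\alpha\le w'_\alpha$. We also have $l_\alpha\le w_\alpha$ if the socle of $M_\alpha$ lies in $U$, and $l_\alpha\le w_\alpha+1$ otherwise.

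For strings of odd length, we average the two bounds. By self-duality, the strings of even length come in pairs of equal length, one with socle in $U$ and one with socle in $U'$. Both members of a pair have the same $w_\alpha$ and $w'_\alpha$, so the pair contributes at most $w_\alpha+w'_\alpha$. Therefore
\begin{equation}\label{e3}
2\dim L\le\dim W_\xi(\omega)+\dim W_{\xi'}(\omega')+a'.
\end{equation}
The assertion follows from (\ref{e1})--(\ref{e3}) and (\ref{dimO}).
\end{proof}

Let $U_0=V,U_1,\ldots,U_r=0$ be symplectic spaces, and orient each edge $\{i-1,i\}$. An \emph{exotic chain} consists of maps $A_i:U_i\to U_{i-1}$ and vectors $v_i\in U_i$ subject to the following equations:
\begin{itemize}
\item $A_i^\dagger A_i=A_{i+1}A_{i+1}^\dagger$, regarded in $\wedge^2U_i$, for $0<i<r$;
\item for each edge, $A_i$ or $A_i^\dagger$ sends the vector at the source to the vector at the target.
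\end{itemize}
This is a symplectic analogue of the enhanced quiver varieties of \cite{AHJ}. The version without vectors appears in Ohta \cite{Oh}.

Let $d_i$ be the dimension at the target of the $i$-th edge minus the dimension at its source. A direct count shows that the expected dimension of the space of exotic chains, minus $\sum_{i\ge0}\dim Sp(U_i)$, is
$$\mathsf e:=-\tfrac12\sum_{i=1}^r(d_i^2+d_i).$$

\begin{proposition}\label{est}
For $\xi\le\pi$, we have
$$\dim q^{-1}(\OO_\xi)\le\dim q^{-1}(\OO_\pi)-\tfrac12(\dim\OO_\pi-\dim\OO_\xi).$$
\end{proposition}

\begin{proof}
We convert the points of $Z$ into exotic chains. For symplectic $i$, we put $U_i:=V_i$. For $i>2\pi_1$, we orient the $i$-th edge from $i$ to $i-1$. This forces $v_i=0$ for $i\ge2\pi_1$.

Let $i$ be orthogonal. As variables we take $A:=A_i$, $A':=A_{i+1}^*$, and the symmetric tensor $\beta\in V_i\otimes V_i$ inverse to $b_i$. Then $(E_i)$ says that the symplectic forms of $V_{i-1}$ and $V_{i+1}$ have the same pull-back to $V_i$. The neighboring equations involve these variables only through $A\beta A^T$ and $A'\beta A'^T$. As in Kato's map, we write $\beta=\theta+w\otimes w$ uniquely with $\theta$ alternating. Then
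$$A\beta A^T=A\theta A^T+Aw\otimes Aw,$$
and likewise for $A'$. We put $v_{i-1}:=Aw$ and $v_{i+1}:=A'w$.

If $N_i$ is even, then $\beta$ is non-degenerate exactly when $\theta$ is. We fix $\theta$ by using $GL(V_i)$, and put $U_i:=V_i$ and $v_i:=w$. Both edges at $i$ are oriented away from $i$.

If $N_i$ is odd, then $\beta$ is non-degenerate exactly when $V_i=U_i\oplus\Bbbk w$, where $U_i$ is the image of $\theta$. We fix $(\theta,w)$ by using $GL(V_i)$, and restrict $A,A'$ to $U_i$. Now $(E_i)$ becomes $A^\dagger A=A'^\dagger A'$ together with $A^\dagger v_{i-1}=A'^\dagger v_{i+1}$. We call the last vector $v_i$ and orient both edges towards $i$.

In both cases the remaining group is $Sp(U_i)$. At a symplectic index, an equation between symmetric tensors splits into one for the alternating parts and one for the vectors. We have thus arrived at exotic chains, with $q=\mathsf m(v_0,A_1A_1^\dagger)$.

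Each step above is a bijective change of variables, the passage to a fiber over a homogeneous space, or the introduction of a vector together with its defining equation. So the $\vdim$ of invariant subsets is unchanged, and so is the expected dimension minus the dimension of the group. By Lemma \ref{open}, it follows that $\mathsf e=\vdim\mathcal O_\pi$.

Now fix the exotic orbits $\xi_0=\xi,\xi_1,\ldots,\xi_r$ at all indices. The corresponding set of chains is the fiber product, over the $\mathcal O_{\xi_i}$ with $0<i<r$, of sets $E^{(1)},\ldots,E^{(r)}$ as in Lemma \ref{edge}. Its $\vdim$ is
$$\sum_{i=1}^r\vdim E^{(i)}-\sum_{0<i<r}\vdim\mathcal O_{\xi_i}\le\tfrac12\vdim\mathcal O_\xi+\tfrac12\mathsf e.$$
Since $\vdim q^{-1}(\OO_\pi)=\mathsf e=\vdim\mathcal O_\pi$, this is the required bound.
\end{proof}

\begin{corollary}\label{ci}
The scheme $Z$ is a reduced complete intersection. Every subfamily of the equations $(E_i)$ also defines a complete intersection.
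\end{corollary}

\begin{proof}
By Lemma \ref{open} and Proposition \ref{est}, $Z$ has the expected dimension and is generically smooth. This gives the first assertion. Each component of the zero scheme of a subfamily is stable under simultaneous scaling of the $A_i$, and hence meets $Z$. So it cannot have excess dimension.
\end{proof}

\section{The quotient of the auxiliary scheme}
We call a module over a connected reductive group \emph{good} if it has a good filtration. We use the following facts, valid in every characteristic.
\begin{itemize}
\item[(G1)] Good modules have no higher cohomology. They are stable under tensor products, quotients by good submodules, and restriction to Levi subgroups. A module $M$ is good if $H^1(M\otimes M')=0$ for all good $M'$ (\cite{Ja} II.4).
\item[(G2)] Restriction from $GL(2m)$ to $Sp(2m)$ preserves good modules (\cite{Br}).
\item[(G3)] The coordinate rings of the spaces of matrices, of symmetric forms, and of alternating forms are good for the general linear groups involved. So are the determinantal ideals in the second ring and the Pfaffian ideals in the third (\cite{DP,Bo}).
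\end{itemize}

\begin{lemma}[cf.\ Donkin \cite{Do}]\label{kos}
Let $R$ be a good algebra and let $W\to R$ be an equivariant linear map. Assume that $S^aW$ is good for all $a$, and that the Koszul complex $R\otimes\wedge^\bullet W$ resolves $R/WR$. Then $WR$ and $R/WR$ are good, and every invariant of $R/WR$ lifts to an invariant of $R$.
\end{lemma}

\begin{proof}
The exact sequence $0\to\wedge^aW\to\wedge^{a-1}W\otimes W\to\cdots\to S^aW\to0$ shows, by induction on $a$, that $H^j(M\otimes\wedge^aW)=0$ for $M$ good and $j\ge a\ge1$. The Koszul resolution then gives $H^1(WR\otimes M')=0$ for every good $M'$. Now apply (G1).
\end{proof}

\begin{lemma}\label{fft}
Let $F$ be a vector space with $\dim F>N_i$. The $H_i$-invariants on $\mathcal B_i\times\Hom(F,V_i)$ are generated by the entries of the pull-back of $b_i$ to $F$. This form is regarded as symmetric for orthogonal $i$ and as alternating for symplectic $i$. The ideal of relations is a good $GL(F)$-module.
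\end{lemma}

\begin{proof}
The symplectic case is in \cite{DP}. In the orthogonal case, the locus of surjective maps is a $GL(V_i)$-torsor over the symmetric forms of rank $N_i$. The symmetric forms of rank at most $N_i$ form a Cohen--Macaulay variety defined by minors \cite{Ku}. It is smooth off the locus of smaller rank, which has codimension at least two. Hence every invariant descends to it. The last assertion is (G3).
\end{proof}

\begin{proposition}\label{quot}
We have $\Bbbk[Z]^H=\Bbbk[\cl]$.
\end{proposition}

\begin{proof}
For $1\le i\le r$, let $Z_i$ be the scheme of tuples $(b_j)_{j\ge i},(A_j)_{j>i}$ satisfying $(E_j)$ for $j>i$. We put $x_i:=A_{i+1}A_{i+1}^*$ and $H_{\ge i}:=\prod_{j\ge i}H_j$. By Corollary \ref{ci} and Lemma \ref{kos}, the ring $\Bbbk[Z_i]$ is good. We prove the following by downward induction on $i$:
\begin{itemize}
\item[$(\star)_i$] For every $F$, the $H_{\ge i}$-invariants on $Z_i\times\Hom(F,V_i)$ are generated by the functions $b_i(x_i^aCf,Cf')$, where $C\in\Hom(F,V_i)$, $f,f'\in F$ and $a\ge0$.
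\end{itemize}
The case $i=r$ is trivial, and we are free to enlarge $F$. The scheme $Z_i\times\Hom(F,V_i)$ is cut out by $(E_{i+1})$ in
$$Z_{i+1}\times\mathcal B_i\times\Hom(V_{i+1}\oplus F,V_i).$$
By Lemma \ref{kos}, an invariant lifts to this product. By Lemma \ref{fft} and (G1)--(G2), the lift comes from an $H_{\ge i+1}$-invariant function of a point of $Z_{i+1}$ and an unconstrained form on $V_{i+1}\oplus F$.

This form has three blocks. For the block on $V_{i+1}$ we substitute the right hand side of $(E_{i+1})$, which is a function on $Z_{i+1}$. Through $b_{i+1}$, the mixed block is the map $A_{i+1}^*C\in\Hom(F,V_{i+1})$. The last block is $b_i(C\,\cdot,C\,\cdot)$. Now $(\star)_{i+1}$ implies $(\star)_i$, because
$$b_{i+1}(x_{i+1}^aA_{i+1}^*Cf,A_{i+1}^*Cf')=b_i(x_i^{a+1}Cf,Cf').$$

Finally, $Z$ is cut out by $(E_1)$ in $Z_1\times\Hom(V,V_1)$, with $C=A_1^*$. By Lemma \ref{kos} and $(\star)_1$, the ring $\Bbbk[Z]^H$ is generated by the entries of $A_1A_1^*$. It is reduced, so Lemma \ref{open} identifies it with $\Bbbk[\cl]$.
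\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
The omitted orbits have codimension at least four. By Proposition \ref{est}, their preimage has codimension at least two in $Z$. Since $Z$ is Cohen--Macaulay, the pull-back of our function extends uniquely to $Z$. The extension is $H$-invariant, and Proposition \ref{quot} applies.
\end{proof}

\section{Symmetric matrices of Laurent series}
From now on, $\pi$ is arbitrary. Let $\mathcal S_m$ be the set of symmetric $m\times m$ matrices over $K$ whose diagonal entries lie in $\Bbbk((t^2))$. Each $B\in\mathcal S_m$ is uniquely of the form $\theta+uu^T$ with $\theta$ alternating and $u\in K^m$. This is Kato's map over $K$.

Let $B_J$ be the principal minor of $B$ on $J\subset[1,m]$, with $B_\emptyset=1$. Then
\begin{equation}\label{pf}
B_J=\mathsf{Pf}(\theta|_J)^2\quad(|J|\text{ even}),\qquad
B_J=\mathsf{Pf}\begin{pmatrix}\theta|_J&u|_J\\(u|_J)^T&0\end{pmatrix}^2\quad(|J|\text{ odd}).
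\end{equation}
For symmetric $B,B'$, the non-principal terms of the Cauchy--Binet and Laplace expansions cancel in pairs. Hence
\begin{equation}\label{cb}
(C^TBC)_I=\sum_{|J|=|I|}(\det C_{J,I})^2B_J,\qquad(B+B')_I=\sum_{J\subset I}B_JB'_{I\setminus J}.
\end{equation}
We put $p_j(B):=\max\{-\frac12\ord B_J;\ |J|\le j\}$. If $C$ and $D\in\mathcal S_m$ have entries in $\oo$, then (\ref{cb}) gives
\begin{equation}\label{mono}
p_j(C^TBC+D)\le p_j(B).
\end{equation}
For $x\in\mathcal N$, let $B(x)\in\mathcal S_{2n}$ be the Gram matrix of $\langle(t+x)^{-1}\cdot,\cdot\rangle$ in a basis of $V$.

\begin{lemma}\label{poles}
For $x\in\OO_\xi$, we have $p_j(B(x))=\xi_{\le j}$.
\end{lemma}

\begin{proof}
Write $x=\mathsf m(v,\omega)$, $\xi=(\mu;\nu)$ and $\lambda=\mu+\nu$. We use the basis in Theorem \ref{known} 1). The formula for the inverse of a rank one perturbation gives $B(x)=\theta+uu^T$, where $\theta$ represents $\langle(t+\omega)^{-1}\cdot,\cdot\rangle$ and $u$ represents $\langle(t+\omega)^{-1}v,\cdot\rangle$.

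Let $\theta_0,u_0$ be their restrictions to the vectors $e_i,f_i$. Modulo $\oo$, both $\theta$ and $u$ are $\oo$-linear when $t$ acts by $\omega$. So $\theta\equiv C^T\theta_0C$ and $u\equiv C^Tu_0$ modulo $\oo$, for some matrix $C$ over $\oo$. Expanding the Pfaffians in (\ref{pf}), we see that $p_j$ can be computed from $(\theta_0,u_0)$.

The non-zero entries of the latter are $\theta_0(e_i,f_i)=t^{-\lambda_i}$, and $u_0(f_i)=t^{-\mu_i}$ for $\mu_i>0$. As $\mu$ and $\nu$ are partitions, we obtain $p_{2h}=\lambda_{\le h}$ and $p_{2h+1}=\lambda_{\le h}+\mu_{h+1}$.
\end{proof}

\begin{definition}
Let $c=(c_1,\ldots,c_m)$ be integers with $c_j\le c_{j+2}$. We define
$$Y(c):=\{B\in\mathcal S_m;\ \ord B_J\ge2c_{\le|J|}\text{ for all }J,\ \ord\det B=2c_{\le m}\},$$
with the reduced structure. A minor $B_J$ is \emph{exact} if its order is $2c_{\le|J|}$. If $c_1=0$ and $g\ge0$, we define the reduced scheme
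$$X_g(c):=\{(\bar u,A)\in(\oo/t^g)^m\times Y(c);\ A_{ii}\equiv\bar u_i^2\bmod t^{2g}\text{ for all }i\}.$$
\end{definition}

The minors of size at most two bound the poles of $B$. So the conditions involve finitely many coefficients, and these schemes are cylinders. We have $X_0(c)=Y(c)$, and the forgetful maps $X_{g+1}(c)\to X_g(c)$ are finite and bijective. Multiplication by $t^2$ adds $1$ to all $c_j$. By Jacobi's formula, inversion is an isomorphism
\begin{equation}\label{inv}
Y(c_1,\ldots,c_m)\cong Y(-c_m,\ldots,-c_1).
\end{equation}
We abbreviate $Y(-\pi_1,\ldots,-\pi_{2n})$ to $Y(-\pi)$.

\begin{proposition}\label{model}
The scheme $Y(-\pi)$ is irreducible, and it is normal if $\cl$ is normal. For each $\xi\le\pi$, there is $B\in Y(-\pi)$ such that:
\begin{enumerate}
\item $\ord B_{[1,j]}=-2\xi_{\le j}$ for all $j$;
\item $\cl$ is normal along $\OO_\xi$ if and only if $Y(-\pi)$ is normal at $B$.
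\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=2n$. Consider the triples $(x,C,D)$, where $x\in\cl$, $C\in\Hom(\Bbbk^m,V)$, and $D\in\mathcal S_m$ has entries in $\oo$. By (\ref{mono}) and Lemma \ref{poles}, the matrix
$$B:=C^TB(x)C+D$$
satisfies the inequalities which define $Y(-\pi)$. Let $T$ be the open set of triples with $\ord\det B=-2n$. We show that $T\to Y(-\pi)$ is a $G$-torsor.

Let $B\in Y(-\pi)$. The principal minors of $B^{-1}$ lie in $\oo$, and hence so do its entries. The spaces $M_B:=\oo^m/B^{-1}\oo^m$ form a vector bundle of rank $2n$. The coefficient of $t^{-1}$ in $a^TBa'$ is a symplectic form on $M_B$, for which $t$ is self-adjoint.

An isometry $M_B\cong V$ turns $t$ into an element $x\in\mathcal N$ and the projection $\Bbbk^m\to M_B$ into a map $C$. The matrix $B-C^TB(x)C$ has no pole. Lifting a basis of $V$ to $\oo^m$, we also get $B(x)=C'^TBC'+D'$ with $C',D'$ over $\oo$. So $x\in\cl$ by (\ref{mono}) and Lemma \ref{poles}.

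Conversely, let $(x,C,D)\in T$. Extend $C$ to an $\oo$-linear map $\oo^m\to V$, where $t$ acts by $x$. Its kernel lies in $B^{-1}\oo^m$, which has colength $2n$. Hence it induces an isometry $M_B\cong V$. These constructions are mutually inverse, so $T$ is the bundle of symplectic frames of $M_B$.

This proves the first sentence, and 2) for every $B$ lying over $x\in\OO_\xi$. To achieve 1), add a general constant diagonal matrix to $B(x)$ and then make a general constant change of basis. The orders are as stated by (\ref{cb}) and Lemma \ref{poles}.
\end{proof}

\begin{lemma}\label{cut}
Assume $c_p\le c_{p+1}$. The open subset of $Y(c)$ on which $B_{[1,p]}$ is exact is isomorphic to
$$Y(c_1,\ldots,c_p)\times Y(c_{p+1},\ldots,c_m)\times\mathrm{Mat}_{p\times(m-p)}(\oo).$$
\end{lemma}

\begin{proof}
On this subset, we can write
$$B=\begin{pmatrix}1&0\\Q^T&1\end{pmatrix}\begin{pmatrix}B'&0\\0&B''\end{pmatrix}\begin{pmatrix}1&Q\\0&1\end{pmatrix},$$
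where the coefficients of $B',B'',Q$ are regular functions. Both $B'_J$ and $\det B'\cdot B''_J$ are principal minors of $B$. So $B'$ and $B''$ lie in the stated factors. With $P=[1,p]$ and $i\le p<j$, Cramer's rule and the Desnanot--Jacobi identity give
$$(B_PQ_{ij})^2=B_PB_{(P\setminus i)\cup j}+B_{P\setminus i}B_{P\cup j}.$$
Since $c_p\le c_{p+1}$, it follows that $Q_{ij}\in\oo$.

For the converse, (\ref{cb}) reduces us to $Q=0$. Then we need
$$c_{p+1}+\cdots+c_{p+h}\ge c_{i+1}+\cdots+c_{i+h}\qquad(0\le i\le p).$$
This holds because $c_j+c_{j+1}$ is non-decreasing in $j$, and $c_{p+1}\ge c_j$ for all $j\le p$.
\end{proof}

Thus $Y(-\pi)$ can be \emph{cut} at every index which is not an ascent of $\pi$. The next lemma deals with an ascent at the first index.

\begin{lemma}\label{peel}
Let $c=(0,c_2,\ldots,c_m)$ and $1\le g\le c_2$. The open subset of $Y(g,0,c_2,\ldots,c_m)$ on which the first diagonal entry is exact is isomorphic to $X_g(c)\times\mathbb G_m\times\mathbb A^\infty$.
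\end{lemma}

\begin{proof}
Write
$$B=\begin{pmatrix}t^{2g}a&t^gw^T\\t^gw&B'\end{pmatrix},\qquad a\in\Bbbk[[t^2]]^\times,\qquad A:=aB'+ww^T.$$
We use $(a,w,A)$ as coordinates. The conditions on the minors containing the first index say that $A\in Y(c)$. Write $A=\theta+uu^T$. The conditions on the diagonal of $B'$ say that $w=u+t^gz$ with $z\in\oo^m$. That is, $w\in\oo^m$ and $(w\bmod t^g,A)\in X_g(c)$.

The other conditions follow from these. Indeed, (\ref{cb}) gives
$$(aB')_J=\theta_J+t^{2g}\sum_{j\in J}z_j^2A_{J\setminus j}.$$
If $|J|$ is odd, then $\theta_J=0$. If $|J|$ is even, then $\theta_J=A_J$ and $c_{|J|}\ge g$. In both cases the order is at least $2(g+c_{\le|J|-1})$.
\end{proof}

\section{Normality in codimension two}
\begin{lemma}\label{small}
The scheme $X_g(0,e)$ is normal for $0\le g\le e$. The scheme $Y(c)$ is normal whenever $c$ has length at most two.
\end{lemma}

\begin{proof}
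Write $A_{ii}=\sum_ad_{i,a}t^{2a}$ and $A_{12}=\sum_az_at^a$. As free coordinates we take the coefficients $u_{i,a}$ $(a<g)$ of $\bar u$, the $d_{i,a}$ $(a\ge g)$, and the $z_a$ $(a\ge e)$. For $a<g$, we have $d_{i,a}=u_{i,a}^2$ and $z_a=\sum_hu_{1,h}u_{2,a-h}$. The remaining equations are
$$z_a^2=\sum_{h=0}^ad_{1,h}d_{2,a-h}\qquad(g\le a<e).$$
They define a finite flat cover of an affine space. By the Jacobian criterion, applied to the $d_{i,a}$ with $g\le a<e$, this cover is smooth off the locus $d_{1,0}=d_{2,0}=0$, which has codimension two. So it is normal by Serre's criterion, and $X_g(0,e)$ is open in it.

For $g=0$, this covers $Y(c_1,c_2)$ with $c_1\le c_2$. If $c_1>c_2$, the inequalities read $\ord B_{ii}\ge2c_1$ and $\ord B_{12}\ge c_1+c_2$. So $Y(c)$ is open in an affine space. The same holds in length one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $B$ as in Proposition \ref{model}. Then $B_{[1,j]}$ is exact for all $j\ne i$. We cut at every $j\neq i$ which is not an ascent. By Lemma \ref{small}, the factors of length at most two are normal. By the hypothesis, there is at most one other factor, and it has length three.

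If this factor comes from an ascent at $i-1$, then up to a shift it is $Y(g,0,e)$ with $1\le g\le e$, and the first diagonal entry of our point is exact. So Lemmas \ref{peel} and \ref{small} apply. If it comes from an ascent at $i+1$, then the leading minor of size two is exact. The isomorphism (\ref{inv}), followed by reversing the basis, brings us back to the former case.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
Assume that $\pi$ has no bad ascent. If $j\ge2$ is a steep ascent, then $\pi_{j-2}=\pi_j$. So $j\ge3$, and $j-2$ is steep as well. By iteration, $\pi$ is tame.

By Theorem \ref{known}, an orbit $\OO_\xi$ of codimension two arises as in Theorem \ref{two}. If $i\ge2$, then $\pi_{i-1}=\xi_{i-1}\ge\xi_{i+1}>\pi_{i+1}$. Thus $i+1$ would be bad if $i-1$ and $i+1$ were both ascents. So the union of the orbits of codimension at most two is normal. Every function on the normalization of $\cl$ is regular on this union, and lies in $\Bbbk[\cl]$ by Theorem \ref{ext}.
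\end{proof}

\section{Non-normal orbit closures}
Let $c=(0,e,\ldots)$ with $e\ge0$. By (\ref{pf}), each $A\in Y(c)$ has the form $uu^T+t^e\theta$, where $\theta$ is alternating and $u,\theta$ have entries in $\oo$. We use these exotic coordinates to find functions on the normalization.

\begin{proposition}\label{nonI}
Let $1\le g\le s$ and $e=s+1$. If $X_g(0,e,s)$ is irreducible, then it is not normal.
\end{proposition}

\begin{proof}
Put $F:=\theta_{12}u_3+\theta_{13}u_2+\theta_{23}u_1$. Then $\det A=t^{2e}F^2$, so $F=ft^s+\cdots$ with $f\neq0$. We have
$$A_{11}A_{23}+A_{12}A_{13}=t^eu_1F+t^{2e}\theta_{12}\theta_{13}.$$
The coefficient of $t^{e+s}$ here is $u_1(0)f$. As $g\ge1$, the function $u_1(0)$ is regular on $X_g(0,e,s)$. It is non-zero at $u=(1,0,0)$, $\theta_{23}=t^s$, $\theta_{12}=\theta_{13}=0$. Hence $f$ is a rational function, and $f^2$ is the leading coefficient of $\det A$. Normality would make $f$ regular.

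The matrices
$$\begin{pmatrix}t^2&t^e&0\\t^e&0&t^{2s}\\0&t^{2s}&\gamma t^{2s}\end{pmatrix}\qquad(\gamma\ne1),$$
together with $\bar u=(t,0,0)$, define a curve in $X_g(0,e,s)$. On this curve $f^2=1+\gamma$, which is not a square in $\Bbbk(\gamma)$.
\end{proof}

\begin{proposition}\label{nonII}
Let $0\le s\le e-2$, $0\le g<e$ and $l\ge1$. Let $c$ be one of the following sequences, in which the pair $e,s$ occurs $l$ times:
$$\text{\rm(a)}\ \ (0,e,s,\ldots,e,s,p),\ \ p\ge e;\qquad\text{\rm(b)}\ \ (0,e,s,\ldots,e,s,e,p'),\ \ s<p'<e.$$
If $X_g(c)$ is irreducible, then it is not normal.
\end{proposition}

\begin{proof}
Let $m\ge4$ be the length of $c$, and let $\ee_1,\ldots,\ee_m$ be the standard basis. We write $u_i=\sum_au_{i,a}t^a$.

\smallskip\noindent
{\it Step 1: a function on the normalization.}
Put $g':=\max(g,1)$. Let $\Gamma$ be the infinitesimal group of the elements
$$\phi=1+\sum_{a=g'}^{e-1}\phi_at^a\bmod t^e,\qquad\phi_a^2=0.$$
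It acts on $(\oo/t^e)^m$ by multiplication. Let $\int$ be a non-zero translation invariant linear form on $\Bbbk[\Gamma]$. The pairing $(\alpha,\alpha')\mapsto\int\alpha\alpha'$ is non-degenerate (\cite{Ja} I.8). So $\int$ is non-zero on the socle, and we normalize it by $\int\prod_a\phi_a=1$. We put
$$h(u):=u_{1,1}^\kappa\,u_{2,e-1}u_{3,e-1}u_{4,e-1}\prod_{a=g'}^{e-2}u_{1,a+1},\qquad f(u):=\int h(\phi u),$$
where $\kappa\in\{0,1\}$ makes the degree of $h$ even. Then $f$ is a polynomial invariant under $\Gamma$ and under the scalar action of the group scheme $\mu_2$.

On the open set $u_{1,0}\ne0$, we use the coordinates $u_1,u_1u_2,\ldots,u_1u_m$. Since $\phi^2=1$, both groups act only on $u_1\in(\oo/t^e)^\times$, by translation. The group $\Gamma$ (for $g\ge1$) or $\mu_2\times\Gamma$ (for $g=0$) is the common kernel of the Frobenius map and the reduction modulo $t^g$. Hence $f$ is a polynomial in $u_{1,0}^{-2}$, the $u_{1,a}^2$, the $u_{1,a}$ with $a<g$, and the coefficients of $u_1u_j\bmod t^e$.

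We have $u_1^2=A_{11}$ and $u_1u_j\equiv A_{1j}\bmod t^e$. Thus $f$ is a regular function on $X_e(c)$ which descends to the open subset $A_{11}(0)\ne0$ of $X_g(c)$. Step 2 shows that this subset is non-empty. Moreover, $f^2$ is regular on all of $X_g(c)$. If $X_g(c)$ were normal, then $f$ would be the pull-back of a regular function on $X_g(c)$.

\smallskip\noindent
{\it Step 2: a family of points.}
In case (a), put $w_0:=0$. In case (b), put $w_0:=t^{p'}\ee_m$ and $p:=e$. Let
$$\theta_*:=\ee_1\wedge\ee_2+t^s\sum_{i=1}^{l-1}\ee_{2i+1}\wedge\ee_{2i+2}+t^{s+p-e}\,\ee_{2l+1}\wedge\ee_{2l+2}.$$
Let $\mathcal P$ be the reduced scheme of pairs $(\gamma,w)$ with
$$\gamma\in GL_m(\oo),\qquad w\in w_0+\oo\ee_1+\oo\ee_2+t^s(\oo\ee_3+\cdots+\oo\ee_{2l+2}).$$
By (\ref{pf}) and (\ref{cb}), we have a morphism
$$\mathcal P\longrightarrow X_e(c),\qquad(\gamma,w)\mapsto\bigl(\gamma w\bmod t^e,\ \gamma(ww^T+t^e\theta_*)\gamma^T\bigr).$$

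\smallskip\noindent
{\it Step 3: an infinitesimal point.}
Let $R:=\Bbbk[\eta,\ve_1,\ve_2]/(\eta^2,\ve_1^2,\ve_2^2)$. We put $y:=\ve_1\ee_3+\ve_2\ee_4$ and $u':=\ee_1+t^{-1}w_0$. Note that $yy^T=\ve_1\ve_2\,\ee_3\wedge\ee_4$. We define
$$u:=tu'+\eta(\ee_2+y)+t^{e-1}y,\qquad\theta:=\theta_*+u'\wedge y+t^{e-2}yy^T,\qquad A:=uu^T+t^e\theta.$$
We claim that $(u\bmod t^e,A)$ is an $R$-point of $X_e(c)$.

In case (b), it is the image of a point of $\mathcal P(R)$. Take $w=w_0+t\ee_1+\eta\ee_2+t^{e-1}y$, and let $\gamma$ fix the basis vectors except for
\begin{gather*}
\ee_2\mapsto\ee_2+y,\qquad\ee_4\mapsto\ee_4+\ve_1t^{p'-1-s}\ee_m,\\
\ee_3\mapsto(1+\ve_1\ve_2t^{e-2-s})\ee_3+\ve_2t^{p'-1-s}\ee_m.
\end{gather*}

In case (a), we introduce a variable $\tau$ and put
$$u_\tau:=u+\tau t^s\ee_3,\qquad A_\tau:=u_\tau u_\tau^T+t^e\theta,\qquad z:=\tau^{-1}\ve_1\ve_2t^{e-2-s}\ee_4.$$
Let $\gamma$ fix the basis vectors except for $\ee_1\mapsto\ee_1+\eta z$ and $\ee_2\mapsto\ee_2+y+tz$. Take $w=t\ee_1+\eta\ee_2+t^{e-1}y+\tau t^s\ee_3+t^ez$. Then
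$$\gamma w=u_\tau+t^ez,\qquad\gamma\theta_*\gamma^T=\theta+u_\tau\wedge z,\qquad zz^T=0.$$
So $(u_\tau\bmod t^e,A_\tau)$ is the image of $(\gamma,w)\in\mathcal P(R[\tau^{\pm1}])$. Its coordinates lie in the subring $R[\tau]$. Hence it satisfies all equations of $X_e(c)$ at $\tau=0$ as well. The open condition on $\det A$ also holds there, since the underlying closed point is the image of $(1,t\ee_1)$. This proves the claim.

\smallskip\noindent
{\it Step 4: evaluation.}
Expanding $uu^T$, we find
$$A=t^2u'u'^T+t^e\theta_*+\eta t\,u'\wedge(\ee_2+y)+\eta t^{e-1}\ee_2\wedge y.$$
As $g<e$, all coefficients of $A$ and of $u\bmod t^g$ lie in the local subring
$$R_0:=\Bbbk+\Bbbk\eta+\Bbbk\eta\ve_1+\Bbbk\eta\ve_2.$$
So every regular function on $X_g(c)$ takes a value in $R_0$ at our point. On the other hand,
$$(u_1,u_2,u_3,u_4)=\bigl(t,\ \eta,\ \ve_1(\eta+t^{e-1}),\ \ve_2(\eta+t^{e-1})\bigr).$$
This gives $h(\phi u)=\eta\ve_1\ve_2\prod_a\phi_a$, and thus $f(u)=\eta\ve_1\ve_2\notin R_0$. By Step 1, $X_g(c)$ is not normal.
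\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
Assume that $\cl$ is normal. By Proposition \ref{model} (with $\xi=\pi$), the scheme $Y(-\pi)$ is normal and irreducible, and has a point at which all leading minors are exact. So every factor obtained from it by Lemmas \ref{cut} and \ref{peel} is normal and irreducible.

Suppose that $\pi$ has a bad ascent, and let $j$ be the largest one. We put
$$e:=\pi_{j-1}-\pi_j,\qquad s:=\pi_{j-1}-\pi_{j+1}.$$
We put $g:=\pi_{j-1}-\pi_{j-2}$ if $j-2$ is an ascent, and $g:=0$ otherwise. Then $0\le s<e$ and $0\le g<e$. We cut just before the entry $\pi_{j-2}$ if $g>0$, and just before $\pi_{j-1}$ if $g=0$. After the shift by $\pi_{j-1}$ and a second cut, we obtain a factor $X_g(0,e,s,\ldots)$. It remains to choose the second cut.

If $j$ is not steep, then $e=s+1$ and $1\le g\le s$. We cut at $j+1$, which contradicts Proposition \ref{nonI}.

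If $j$ is steep, let $l$ be the number of consecutive repetitions of the pair $(\pi_j,\pi_{j+1})$ starting at $j$, and put $k:=j+2l$. Since $\pi_{k-1}\ge2$, we have $k\le n+1\le 2n$. If $k$ is not an ascent, then cutting at $k$ gives case (a) of Proposition \ref{nonII}.

If $k$ is an ascent, then it is not bad, while $k-2$ is an ascent. So $\pi_k=\pi_j$, and $\pi_{k+1}<\pi_{j+1}$ by the choice of $l$. Cutting at $k+1$ gives case (b). In either case we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The largest orbit of a Jordan type is the one without steep ascents (\cite{AHS} \S2.1). For such $\pi$, the odd parts of $\Phi(\pi)$ are the pairs $2\pi_j+1,2\pi_j+1$ at the ascents $j$. So a bad ascent amounts to two adjacent parts which are distinct and odd. This is the criterion of \cite{KP2}, and 1) follows.

For 2), take $\pi=(n-2,0,2)$. Its only ascent is $j=2$, which is bad. Now apply Theorems \ref{main} and \ref{two}.
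\end{proof}

\end{document}
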